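\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\cc{{\mathbb C}}
\def\D{\mathcal D}
\def\N{\mathcal N}
\def\U{\mathcal U}
\def\E{{\mathbb E}}
\def\G{\Gamma}
\def\ve{\varepsilon}
\DeclareMathOperator*{\Lim}{Lim}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\begin{document}
\title{Amenable Absorption Beyond Subgroups\\
in von Neumann Algebras of Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Peterson--Thom conjecture for a hyperbolic group $\G$ asserts that each diffuse amenable subalgebra of $L(\G)$ has a unique maximal amenable extension. We prove this, for all $\G$, for every subalgebra containing a unitary with absolutely continuous spectrum whose powers have at most linear length. If the unitary is smooth and its powers escape at positive speed, then the extension is of type I, is the normalizer algebra of any masa containing the unitary, and absorbs every amenable algebra that it meets diffusely. For such masas in a factor, the weak asymptotic homomorphism property is equivalent to maximal amenability. These hypotheses hold on a nonempty open set of unitaries in a weighted $\ell^1$-algebra of every nonelementary hyperbolic group, including those with property (T). The conjecture for arbitrary subalgebras is not settled here.
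\end{abstract}

\section{Introduction}

Let $M$ be a finite von Neumann algebra with a faithful normal trace $\tau$. An amenable von Neumann subalgebra $N$ has the \emph{amenable absorption property} if it contains every amenable subalgebra $Q\subseteq M$ for which $Q\cap N$ is diffuse. A diffuse algebra with this property is maximal amenable, and a maximal amenable masa is singular. Popa \cite{Po83} proved that the generator masas of a free group factor are maximal amenable. The radial masa was treated in \cite{CFRW}, and its absorption property in \cite{Wen}. Peterson and Thom \cite{PT} conjectured that each diffuse amenable subalgebra of a free group factor has a unique maximal amenable extension. This was proved by Hayes \cite{Ha}, together with the random matrix theorems of \cite{BeCa,BoCo}.

The same statement for the von Neumann algebra of a hyperbolic group $\G$ is Conjecture 5.7 of Ariza Mejia, Chifan, Fernandez Quero and Ioana \cite{ACFI}. The argument of Hayes needs positive 1-bounded entropy, which is not available when $\G$ has property (T). For general $\G$, the published results that we know concern algebras $L(H)$ where $H$ is an infinite maximal amenable subgroup. Boutonnet and Carderi \cite{BC} showed that these are maximal amenable, and their absorption property is established in \cite{ACFI}.

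Singularity is much easier to test. Fang, Gao and Smith \cite{FGS} showed that $B\subseteq M$ has the weak asymptotic homomorphism property precisely when $B$ contains its set $q\N^{(1)}_M(B)$ of one sided quasi-normalizers. These are the elements $x$ with $Bx\subseteq\sum_{i=1}^nx_iB$ for some $x_1,\ldots,x_n\in M$. The purpose of this paper is to prove the conjecture for a class of subalgebras that is defined analytically, with no reference to subgroups, and to show that quasi-normalizers then often compute the maximal amenable extension.

Let $P_r$ be the projection of $\ell^2(\G)$ onto the ball of radius $r$ for a word length $|\cdot|$. We call a unitary $u=\sum_gu(g)g\in L(\G)$ \emph{tame} if its spectral measure is absolutely continuous and
\begin{equation}\label{tame}
\lim_{C\to\infty}\ \sup_{k\in\mathbb Z}\|(1-P_{C|k|})(u^k)\|_2=0.
\end{equation}
Condition \eqref{tame} is automatic when $\sum_g|g||u(g)|<\infty$. We call $u$ \emph{ballistic} if its spectral measure is absolutely continuous and, for some $c>0$,
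\begin{equation}\label{ballistic}
\sum_g|g||u(g)|<\infty,\qquad \lim_{|k|\to\infty}\|P_{c|k|}(u^k)\|_2=0.
\end{equation}

In Section 3 we prove that the amenable subalgebras containing a tame unitary $u$ generate an amenable algebra $N_u$. The main idea is a dimension count. A geodesic ray has only linearly many points in a ball, and the powers of $u$ already use a fixed proportion of this room. Thus a ray cannot accommodate infinitely many independent translates of them.

In Section 4 we show that, for ballistic $u$, the algebra $N_u$ is of type I and has the amenable absorption property. When $L(\G)$ is a factor it equals $W^*(q\N_M^{(1)}(B))$ for each masa $B$ containing $u$. Taking $u\in\G$ recovers absorption for the subgroup algebras above. Section 5 gives examples. For instance, every nonelementary $\G$ has an element $g$ such that $g^n\exp(iy)$ is ballistic for each self-adjoint $y\in\cc\G$ and all sufficiently large $n$. Section 6 extends the main theorem to other groups and describes what remains open. We emphasize that our results fall short of the full conjecture: Theorem \ref{main} says nothing about an algebra that contains no tame unitary.

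The use of the boundary to detect amenability goes back to Ozawa \cite{Oz} and to \cite{BC}. The corresponding picture for equivalence relations is in \cite{Bow}. Lemma \ref{cotlar} is an asymptotic form of the Cotlar identity used by Mei and Ricard \cite{MR} for free groups. Background material can be found in \cite{BO}.

\section{Preliminaries}

Throughout, $\G$ is a nonelementary hyperbolic group and $M=L(\G)$. We regard elements of $M$ as vectors in $\ell^2(\G)$, and write $a(\eta)$ for the image of a vector $\eta$ under an operator $a$. The norm $\|\eta\|_1=\sup\{|\langle\eta,y\rangle|:y\in M,\ \|y\|\le1\}$ satisfies
\[
\|\eta x\|_1\le\|\eta\|_2\|x\|_2,\qquad \|x\eta y\|_1\le\|x\|\|\eta\|_1\|y\|,\qquad x,y\in M.
\]

Let $\overline\G=\G\cup\partial\G$ be the Gromov compactification. For $f\in C(\overline\G)$, let $m_f$ be the multiplication operator on $\ell^2(\G)$, and let $\D$ be the C$^*$-algebra generated by these operators and the left translations $\lambda_g$. The action of $\G$ on $\overline\G$ is amenable, so $\D$ is nuclear and is both the full and the reduced crossed product $C(\overline\G)\rtimes\G$. It contains the compact operators, and its elements commute with right translations modulo compact operators \cite[Chapter 5]{BO}.

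We use two further standard facts.
\begin{itemize}
\item[(F1)] Let $z\in M$ be a projection, let $\mathcal G$ be a group of unitaries in $zMz$ generating a type II$_1$ algebra, and let $A\subseteq M$ be abelian. Then there are $w_n\in\mathcal G$ with $\|\E_A(xw_ny)\|_2\to0$ for all $x,y\in M$. This is Popa's intertwining criterion \cite[Corollary 2.3]{Po06}.
\item[(F2)] In a finite type I algebra, all masas are regular and any two are unitarily conjugate \cite{Ka}.
\end{itemize}
Note also that a diffuse finite type I algebra has diffuse center.

\begin{Lemma}\label{small}
Let $(y_n)$ be a bounded sequence in $M$ tending weakly to $0$. Then $\|a(y_nx)-a(y_n)x\|_1\to0$ for all $a\in\D$ and $x\in M$.
\end{Lemma}
\begin{proof}
For $x\in\cc\G$ this follows from compactness of the commutator. The expression is at most $2\|a\|\|y_n\|\|x\|_2$, so the general case follows by approximation.
\end{proof}

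A \emph{boundary map} is a unital completely positive map $\phi:\D\to B(\ell^2(\G))$ which vanishes on the compact operators and is the identity on $C^*_r(\G)$. It is then a $C^*_r(\G)$-bimodule map. Its \emph{stabilizer} is the von Neumann algebra
\[
M_\phi=\{x\in M:\phi(a)(\eta x)=\phi(a)(\eta)x\text{ for all }a\in\D,\ \eta\in\ell^2(\G)\}.
\]
Replacing $a$ by $a\lambda_g$ shows that
\begin{equation}\label{test}
x\in M_\phi\iff\phi(a)(x)=\phi(a)(1)x\quad\text{for all }a\in\D.
\end{equation}
The next lemma is a form of \cite[Proposition 3.1]{BC}.

\begin{Lemma}\label{amenable}
A von Neumann subalgebra $Q\subseteq M$ is amenable if and only if $Q\subseteq M_\phi$ for some boundary map $\phi$.
\end{Lemma}
\begin{proof}
Fix $\omega_0\in\partial\G$. There is a representation $\pi_0$ of $\D$ which fixes each $\lambda_g$ and sends $m_f$ to multiplication by $g\mapsto f(g\omega_0)$. If $Q$ is amenable, then there is a conditional expectation $E$ of $B(\ell^2(\G))$ onto $\langle M,e_Q\rangle$, and we take $\phi=E\circ\pi_0$.

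Conversely, if $Q\subseteq M_\phi$, then $a\mapsto e_Q\phi(a)e_Q$ defines a unital completely positive map $\D\to Q$ extending $\E_Q|_{C^*_r(\G)}$. Since $\D$ is nuclear, the map $x\otimes x'\mapsto\E_Q(x)x'$ on $C^*_r(\G)\odot M'$ is continuous for the minimal tensor norm. As $C^*_r(\G)$ is exact, and hence locally reflexive, this implies that $Q$ is injective \cite[Lemma 5]{Oz}.
\end{proof}

Fix a free ultrafilter $\U$ on $\mathbb N$, and write
\[
\Lim_k\,c_k=\lim_{n\to\U}\frac1{2n+1}\sum_{|k|\le n}c_k .
\]
For unitaries $t_k\in M$ tending weakly to $0$ as $|k|\to\infty$, the weak limit
\begin{equation}\label{Omega}
\Omega(a)(\eta)=\Lim_k\,a(\eta t_k)t_k^*
\end{equation}
defines a boundary map. By Lemma \ref{small} and \eqref{test}, each element of $M$ commuting with all the $t_k$ lies in $M_\Omega$. In particular we have Ozawa's theorem \cite{Oz} that the relative commutant of a diffuse subalgebra of $M$ is amenable.

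Finally, let $\phi=V^*\pi(\cdot)V$ be a Stinespring dilation of a boundary map on a Hilbert space $H$. Then $\pi(x)V=Vx$ for $x\in C^*_r(\G)$. For $a\in\D$, put
\[
R_a=\pi(a)V-Va,\qquad S_a=(1-VV^*)\pi(a)V .
\]
Then $V^*R_a=\phi(a)-a$ and $(1-VV^*)R_a=S_a$. Moreover, the operator $S_a^*S_a=\phi(a^*a)-\phi(a)^*\phi(a)$ commutes with right multiplication by $M_\phi$.

\section{Main result}

We state the main theorem now, and prove it after Lemmas \ref{thin}--\ref{normalizer}.

\begin{Theorem}\label{main}
Let $u\in M$ be a tame unitary. Then there is a largest amenable von Neumann subalgebra $N_u\subseteq M$ containing $u$. Consequently, every amenable subalgebra containing a tame unitary has a unique maximal amenable extension.
\end{Theorem}

The first lemma expresses the fact that a boundary map differs from the identity only along a geodesic ray.

\begin{Lemma}\label{thin}
Let $\phi$ be a boundary map, $a\in\D$ and $\ve>0$. There are a decomposition $R_a=R'+R''$ and a constant $L$ such that $\|R''\|\le\ve$ and
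\[
\|R'P_r\|_{\rm HS}^2\le L(r+1),\qquad r\ge0.
\]
\end{Lemma}
\begin{proof}
We have $\|R_a\|\le2\|a\|$ and $R_{\lambda_ga}=\pi(\lambda_g)R_a$, so we may assume that $a=m_f$ with $f$ real. Then $R_a(g)=(\pi(m_f)-f(g))V(g)$ for $g\in\G$.

Take a smooth compactly supported real function $\theta_1$ with $\theta_1(t)=t$ near $0$, and let $\theta(t)=s\theta_1(t/s)$. Writing $\theta(t)=\int\hat\theta(\xi)e^{i\xi t}\,d\xi$, we have $\|\hat\theta\|_1=s\|\hat\theta_1\|_1\le\ve$ when $s>0$ is small. Define
\[
R''=\int\hat\theta(\xi)\,\pi(e^{i\xi m_f})Ve^{-i\xi m_f}\,d\xi,\qquad R'=R_a-R''.
\]
Then $\|R''\|\le\ve$, and $R'(g)=\vartheta(\pi(m_f)-f(g))V(g)$, where $\vartheta(t)=t-\theta(t)$ vanishes near $0$. Let $\mu$ be the probability measure on $\partial\G$ given by $h\mapsto\langle\phi(m_h)(1),1\rangle$. The bimodule property of $\phi$ gives
\[
\|R'(g)\|^2=\int_{\partial\G}\vartheta\big(f(g\omega)-f(g)\big)^2\,d\mu(\omega).
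\]
The integrand is bounded. By uniform continuity of $f$, it vanishes unless the Gromov product $(g\omega|g)_e=(\omega|e)_{g^{-1}}$ is at most a constant depending only on $f$ and $\vartheta$. In that case $g^{-1}$ lies within a fixed distance of a geodesic ray from $e$ to $\omega$. The number of such $g$ with $|g|\le r$ is at most a constant multiple of $r+1$, uniformly in $\omega$. Summing over $g$ completes the proof.
\end{proof}

For the rest of this section, $u$ is a tame unitary and $A=W^*(u)$. By the Riemann--Lebesgue lemma $u^k\to0$ weakly, and we let $\Omega$ be the boundary map \eqref{Omega} for $t_k=u^k$. Thus $A'\cap M\subseteq M_\Omega$. For a boundary map $\phi$, $a\in\D$ and $x\in M$, define
\[
d_\phi(a,x)=\Lim_k\Big(\|(a-\phi(a))(u^kx)\|_1+\|S_a(u^kx)\|\Big).
\]
This is a seminorm in $x$, and
\begin{equation}\label{bound}
d_\phi(a,x)\le2\Lim_k\|R_a(u^kx)\|\le4\|a\|\|x\|_2 .
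\end{equation}
Since $\phi(a)$ and $|S_a|$ commute with right multiplication by $M_\phi$, Lemma \ref{small} gives
\begin{equation}\label{right}
d_\phi(a,xq)\le\|q\|\,d_\phi(a,x),\qquad q\in M_\phi.
\end{equation}
The following lemma is the key step.

\begin{Lemma}\label{count}
Let $(x_n)$ be a bounded sequence in $M$ such that $\|\E_A(x_ny)\|_2\to0$ for all $y\in M$. Then $d_\phi(a,x_n)\to0$ for every boundary map $\phi$ and every $a\in\D$.
\end{Lemma}
\begin{proof}
We may assume that $\|a\|\le1$ and $\|x_n\|\le1$. If the conclusion fails, then on passing to a subsequence we have $d_\phi(a,x_n)\ge20\ve$ for all $n$ and some $\ve\in(0,1)$.

We first fix three constants. Let $L$ and $R_a=R'+R''$ be as in Lemma \ref{thin}, so that $\|R'\|\le3$. By \eqref{tame}, choose $C$ with $\|(1-P_{C|k|})(u^k)\|_2\le\ve$ for all $k$. Let $w$ be the density of the spectral measure of $u$ with respect to normalized Lebesgue measure, and choose $W$ so that the spectral projection $e_0=1_{\{w\le W\}}(u)$ has $\tau(1-e_0)<\ve^2$. Now take an integer $K>WLC/\ve^2$.

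By hypothesis we can select $K$ terms of the sequence, relabeled $x_1,\ldots,x_K$, for which $\|\E_A(x_ix_j^*)\|_2$ is as small as we please when $i\ne j$. We may therefore arrange that there is a projection $e\le e_0$ in $A$ with $\tau(1-e)\le\ve^2$ and $\|e\E_A(x_ix_j^*)\|\le1/K$ for $i\ne j$. The matrix $(e\E_A(x_ix_j^*))_{i,j}$ then has norm at most $2$. For trigonometric polynomials $p_i(t)=\sum_kc_{k,i}t^k$ we obtain
\[
\Big\|\sum_ip_i(u)ex_i\Big\|_2^2\le2\sum_i\tau(e|p_i(u)|^2)\le2W\sum_{k,i}|c_{k,i}|^2 .
\]
Hence the vectors $\eta_{k,i}=u^kex_i$ satisfy
\begin{equation}\label{bessel}
\sum_{k,i}\|R'P_r(\eta_{k,i})\|^2\le2W\|R'P_r\|_{\rm HS}^2\le2WL(r+1).
\end{equation}

By the Kaplansky density theorem, each $ex_i$ is within $\ve$ in $\|\cdot\|_2$ of a contraction in $\cc\G$. Let $r_0$ bound the lengths in the supports of these contractions. For $|k|\le n$ and $r=Cn+r_0$, we then have $\|(1-P_r)(\eta_{k,i})\|_2\le2\ve$, and so
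\[
\|R_a(\eta_{k,i})\|\le\|R'P_r(\eta_{k,i})\|+7\ve .
\]
Average this over $|k|\le n$ and $i\le K$, apply the Cauchy--Schwarz inequality and \eqref{bessel}, and let $n\to\U$. Together with \eqref{bound}, this gives
\[
\frac1K\sum_{i=1}^Kd_\phi(a,x_i)\le4\ve+2\big((WLC/K)^{1/2}+7\ve\big)<20\ve,
\]
a contradiction.
\end{proof}

We say that a projection $z\in M$ is \emph{$\phi$-flat} if $d_\phi(a,xz)=0$ for all $a\in\D$ and $x\in M$.

\begin{Lemma}\label{typeII}
Let $\phi$ be a boundary map, and let $Q\subseteq M_\phi$ be a type {\rm II}$_1$ subalgebra with unit $z$.
\begin{itemize}
\item[\rm(i)] The projection $z$ is $\phi$-flat.
\item[\rm(ii)] If $u\in M_\phi$ and $uz=zu$, then $Q\subseteq M_\Omega$ and $z$ is $\Omega$-flat.
\end{itemize}
\end{Lemma}
\begin{proof}
(i)\quad Choose unitaries $w_n\in Q$ as in (F1). By \eqref{right} and Lemma \ref{count},
\[
d_\phi(a,xz)=d_\phi(a,xw_nw_n^*)\le d_\phi(a,xw_n)\to0 .
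\]
(ii)\quad For $y\in M$, part (i) gives
\[
\langle\phi(a)(z),y\rangle=\Lim_k\langle\phi(a)(zu^k),yu^k\rangle
=\Lim_k\langle a(zu^k),yu^k\rangle=\langle\Omega(a)(z),y\rangle .
\]
Replacing $a$ by $a\lambda_g$, we see that $\phi(a)$ and $\Omega(a)$ agree on $\ell^2(\G)z$. Since $z\in A'\cap M\subseteq M_\Omega$, each $q\in Q$ satisfies
\[
\Omega(a)(q)=\phi(a)(q)=\phi(a)(z)q=\Omega(a)(z)q=\Omega(a)(1)q .
\]
Thus $Q\subseteq M_\Omega$ by \eqref{test}, and (i) applies to $\Omega$.
\end{proof}

Let $B$ be a masa of $M$ containing $u$, so that $B\subseteq M_\Omega$, and let $P=\N_M(B)''$. The $\Omega$-flat projections in $B$ are closed under subprojections by \eqref{right}, and under countable orthogonal sums by \eqref{bound}. Hence there is a largest one, which we denote by $z_0$.

\begin{Lemma}\label{normalizer}
The projection $z_0$ is central in $P$, the algebra $Pz_0$ is contained in $M_\Omega$, and $P(1-z_0)$ is of type {\rm I}.
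\end{Lemma}
\begin{proof}
Let $v\in\N_M(B)$, let $e\in B$ be a projection, and put $x=ve$ and $b=v^*uv\in B$. Then $u^kx=xb^k$, so Lemma \ref{small} gives
\[
(a-\Omega(a))(u^kx)\,b^{-k}=a(u^k)u^{-k}x-\Omega(a)(x)+o(1)
\]
in $\|\cdot\|_1$. Averaging over $k$, we obtain
\begin{equation}\label{star}
\|\Omega(a)(1)ve-\Omega(a)(ve)\|_1\le d_\Omega(a,ve).
\end{equation}
Taking $e=z_0$ shows that $vz_0\in M_\Omega$. By \eqref{right}, $d_\Omega(a,yvz_0v^*)\le d_\Omega(a,yvz_0)=0$ for $y\in M$, and so $vz_0v^*\le z_0$. This holds for every $v\in\N_M(B)$, proving the first two assertions.

Let $z\in B$ be the central projection of $P$ supporting its type II$_1$ part. By (F1) and Lemma \ref{count}, there are $w_n\in\N_M(B)$ with $d_\Omega(a,yw_nz)\to0$ for all $y\in M$ and $a\in\D$. For $v\in\N_M(B)$, \eqref{star} now gives
\begin{equation}\label{first}
\|\Omega(a)(vw_nz)-\Omega(a)(1)vw_nz\|_1\to0 .
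\end{equation}
Taking $v=1$ and replacing $a$ by $ay$ with $y\in\cc\G$, we find that
\begin{equation}\label{second}
\|\Omega(a)(yw_nz)-\Omega(a)(y)w_nz\|_1\to0 .
\end{equation}
By $\|\cdot\|_2$-approximation, \eqref{second} holds for all $y\in M$. Comparing the case $y=v$ with \eqref{first} yields $\Omega(a)(v)z=\Omega(a)(1)vz$. As $z\in M_\Omega$, it follows that $vz\in M_\Omega$. Thus $Pz\subseteq M_\Omega$, and $z\le z_0$ by Lemma \ref{typeII}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a masa $B$ containing $u$, put
\begin{equation}\label{formula}
N(B)=z_0M_\Omega z_0\oplus P(1-z_0).
\end{equation}
By Lemmas \ref{amenable} and \ref{normalizer}, this algebra is amenable and contains $P$. We first show that it contains every amenable $Q\supseteq B$. Let $z\in B$ be the central projection supporting the type II$_1$ part of $Q$. Lemmas \ref{amenable} and \ref{typeII} give $z\le z_0$ and $Qz\subseteq M_\Omega$, while $Q(1-z)\subseteq P$ by (F2). Hence $Q\subseteq N(B)$.

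In particular, $N(B)\supseteq M_\Omega\supseteq A'\cap M$. Thus $N(B)$ contains every masa $B_1$ that contains $u$, and so $N(B)\subseteq N(B_1)$. By symmetry $N(B)$ does not depend on $B$, and we call it $N_u$.

Now let $Q$ be any amenable subalgebra containing $u$, and let $z$ support its type II$_1$ part. By Lemma \ref{typeII}(ii), $Qz\subseteq M_\Omega\subseteq N_u$. The abelian algebra $A_1=Z(Q)(1-z)\oplus Az$ is diffuse and commutes with $u$. Therefore $A_1'\cap M$ is amenable and contains a masa of $M$ that contains $u$, so it lies in $N_u$. Since $Q(1-z)\subseteq A_1'\cap M$, we conclude that $Q\subseteq N_u$.
\end{proof}

\section{One sided quasi-normalizer algebras and absorption}

For ballistic unitaries, the first summand in \eqref{formula} disappears and uniqueness passes to all diffuse subalgebras of $N_u$.

\begin{Theorem}\label{absorb}
Let $u$ be a ballistic unitary and let $B$ be a masa of $M$ containing $u$. Then $u$ is tame, and the following statements hold.
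\begin{itemize}
\item[\rm(i)] $N_u=\N_M(B)''$, and this algebra is of type {\rm I}.
\item[\rm(ii)] If $Q\subseteq M$ is amenable and $Q\cap N_u$ is diffuse, then $Q\subseteq N_u$.
\end{itemize}
\end{Theorem}

We need two lemmas. Let $\ell(g)$ be the distance from $e$ to $g$ in the Green metric of the simple random walk on $\G$. This metric is left invariant and quasi-isometric to the word metric, and each function $\beta_g(x)=\ell(gx)-\ell(x)$ extends continuously to $\overline\G$ \cite{An,BHM}. Let $D$ be the operator of multiplication by $\ell$. Then $[D,\lambda_g]=\lambda_gm_{\beta_g}$ has norm at most $\ell(g)$. If $\sum_g|g||u(g)|<\infty$, it follows that $u^{\pm1}$ preserve the domain of $D$ and that $Y=u^*Du-D$ extends to a self-adjoint element of $\D$. Hence $\|D(u^k)\|_2\le|k|\|Y\|$, and Chebyshev's inequality gives \eqref{tame}.

Now let $u$ be ballistic, and define self-adjoint operators $Z_n\in\D$ by
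\[
Z_n=\frac1n\sum_{j=0}^{n-1}u^{-j}Yu^j-\frac1n\sum_{j=-n}^{-1}u^{-j}Yu^j .
\]
The sums telescope, so that $nZ_n=u^{-n}Du^n+u^nDu^{-n}-2D$ on the domain of $D$. Let $Z$ be the weak limit of $Z_n$ along $\U$.

\begin{Lemma}\label{speed}
The operator $Z$ is a positive invertible element of $M$. If $z$ is $\phi$-flat and $\eta\in Mz$, then $\pi(Z_n)V(\eta)\to V(Z\eta)$ weakly in $H$ as $n\to\U$.
\end{Lemma}
\begin{proof}
The commutator of $Y$ with a right translation is compact and $u^j\to0$ weakly, so $Z$ commutes with all right translations. Thus $Z\in M$. If $x\in\cc\G$ is supported in the ball of radius $r$, then
\[
\|P_{cn-r}(u^{\pm n}x)\|_2\le\|x\|\,\|P_{cn}(u^{\pm n})\|_2\to0 .
\]
The telescoped formula now gives $\langle Z(x),x\rangle\ge c'\|x\|_2^2$, with $c'>0$ independent of $x$.

Since $\pi(Y)V=V\phi(Y)+S_Y$, we have
\[
\pi(u^{-j}Yu^j)V(\eta)=Vu^{-j}\phi(Y)(u^j\eta)+\pi(u^{-j})S_Y(u^j\eta).
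\]
By flatness, the averages of the last term tend to $0$ in norm. Also by flatness, replacing $\phi(Y)$ by $Y$ changes the averages of $u^{-j}\phi(Y)(u^j\eta)$ by vectors which are bounded in $\|\cdot\|_2$ and tend to $0$ in $\|\cdot\|_1$. Such vectors tend weakly to $0$, and the result follows.
\end{proof}

For sufficiently small $\alpha>0$, there is a metric defining the topology of $\overline\G$ which is bounded by $e^{-\alpha(x|y)_e}$ on $\G\times\G$. We call the Lipschitz functions for this metric \emph{H\"older}; they are dense in $C(\overline\G)$. We also use the rapid decay property of hyperbolic groups \cite{dH}: there is a polynomial $p_0$ such that $\|x\|\le p_0(r)\|x\|_2$ for all $x\in\cc\G$ supported in the ball of radius $r$.

\begin{Lemma}\label{cotlar}
Let $\phi=V^*\pi(\cdot)V$ be a boundary map and let $f$ be H\"older with $\|f\|_\infty\le1$. For $x\in\cc\G$, regard the vector $m_f(x)$ as an element $x^f$ of $\cc\G$, and put $T(x)=\pi(m_f)\pi(x)-\pi(x^f)$. Let $x_n\in\cc\G$ and $y_n\in M$ be contractions, with $x_n\to0$ weakly. Then
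\[
\Lambda(\zeta)=\lim_{n\to\U}\langle T(x_n)\zeta,V(y_n)\rangle
\]
defines a bounded linear functional on $H$, and
\begin{equation}\label{balanced}
|\Lambda(\pi(b)V(\eta))|\le2\|\eta\|\lim_{n\to\U}\|b^*(x_n^*)\|_2,\qquad b\in\D,\ \eta\in M.
\end{equation}
\end{Lemma}
\begin{proof}
We have $\|\pi(x_n^f)^*V(y_n)\|=\|(x_n^f)^*y_n\|_2\le1$, so $\|\Lambda\|\le2$. Both sides of \eqref{balanced} are norm continuous in $b$, and we may assume that $b$ is a finite sum of terms $m_p\lambda_h$ with $p$ H\"older. For $x\in\cc\G$, put $x\triangleleft b=(b^*(x^*))^*\in\cc\G$. We claim that
\begin{equation}\label{claim}
\|T(x_n)\pi(b)-T(x_n\triangleleft b)\|\to0 .
\end{equation}

By linearity take $b=m_p\lambda_h$. Then $g\triangleleft b=p(g^{-1})gh$ for $g\in\G$, and $T(g)\pi(b)-T(g\triangleleft b)=\pi(m_{k_g}\lambda_{gh})$, where
\[
k_g(t)=\big(f(t)-f(g)\big)\big(p(g^{-1}t)-p(g^{-1})\big)+p(g^{-1})\big(f(gh)-f(g)\big).
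\]
For $t\in\G$ we have $(t|g)_e+(g^{-1}t|g^{-1})_e=|g|$, and also $(gh|g)_e\ge|g|-|h|$. Hence $\|k_g\|_\infty\le C_1e^{-\alpha|g|}$ for a constant $C_1$. Comparing matrix entries on $\ell^2(\G)$ and applying rapid decay, we get
\[
\Big\|\sum_gx_n(g)m_{k_g}\lambda_{gh}\Big\|
\le C_1\Big\|\sum_g|x_n(g)|e^{-\alpha|g|}\lambda_g\Big\|
\le C_1\sum_{r=0}^\infty p_0(r)e^{-\alpha r}\|P_r(x_n)\|_2 .
\]
The right hand side tends to $0$ by dominated convergence, proving \eqref{claim}.

Finally, for $x\in\cc\G$,
\begin{equation}\label{compress}
\langle T(x)V(\eta),V(y_n)\rangle=\langle\phi(m_f)(x\eta)-m_f(x)\eta,\,y_n\rangle,
\end{equation}
and this has modulus at most $2\|x\|_2\|\eta\|$. Taking $x=x_n\triangleleft b$ and using \eqref{claim} gives \eqref{balanced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absorb}]
(i)\quad Since $z_0$ commutes with $u$ and $u\in M_\Omega$, the number
\[
\langle\Omega(u^{-j}Yu^j)(z_0),z_0\rangle=\langle\Omega(Y)(z_0u^j),z_0u^j\rangle
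\]
does not depend on $j$. Thus $\langle\Omega(Z_n)(z_0),z_0\rangle=0$ for all $n$. Lemma \ref{speed} gives $\tau(Zz_0)=0$, and so $z_0=0$. Now apply \eqref{formula} and Lemma \ref{normalizer}.

\medskip
\noindent(ii)\quad We first observe that
\begin{equation}\label{commutant}
B_0'\cap M\subseteq N_u\quad\text{for every diffuse abelian }B_0\subseteq N_u .
\end{equation}
Indeed, by (i) and (F2) we may conjugate by a unitary of $N_u$ to arrange that $B_0\subseteq B$. Then $B_0'\cap M$ is amenable and contains $u$.

Choose a diffuse abelian $B_0\subseteq Q\cap N_u$, and let $z$ support the type II$_1$ part of $Q$. By \eqref{commutant}, $Z(Q)\subseteq N_u$. Applying \eqref{commutant} again, to $Z(Q)(1-z)\oplus B_0z$, gives $Q(1-z)\subseteq N_u$. It remains to prove that $z=0$. After conjugating $Q$ by a unitary of $N_u$, we may assume that $B$ contains both $B_0$ and $z$. Choose a boundary map $\phi$ with $Q\subseteq M_\phi$. By Lemma \ref{typeII}(i), $z$ is $\phi$-flat.

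Take unitaries $t_n\in B_0$ tending weakly to $0$, and contractions $x_n\in\cc\G$ with $\|x_n-t_n\|_2\to0$. Define a state on $\D$ by $\psi(a)=\lim_{n\to\U}\langle a(t_n^*),t_n^*\rangle$. Since $ut_n^*=t_n^*u$, Lemma \ref{small} shows that $\psi(u^*au)=\psi(a)$. Thus $a\mapsto u^*au$ induces a unitary on the GNS space of $\psi$. By the mean ergodic theorem, its forward and backward averages have the same limit, and so $\psi(Z_m^2)\to0$.

Fix a H\"older function $f$ with $\|f\|_\infty\le1$ and a contraction $y\in M$. Let $\Lambda$ be the functional of Lemma \ref{cotlar} for $y_n=yt_n$. For $\eta\in Mz$, \eqref{balanced} gives
\[
|\Lambda(\pi(Z_m)V(\eta))|\le2\|\eta\|\,\psi(Z_m^2)^{1/2}\to0 .
\]
By Lemma \ref{speed}, $\Lambda(V(Z\eta))=0$. As $Z$ is invertible in $M$, the functional $\Lambda$ vanishes on $V(Mz)$.

Now take $\eta\in Bz$. This element commutes with $t_n$, and $t_n\in M_\phi$, so \eqref{compress} gives
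\[
\langle\phi(m_f)(\eta),y\rangle=\lim_{n\to\U}\langle m_f(t_n)t_n^*\eta,y\rangle .
\]
Thus $\phi(m_f)(\eta)=\zeta_f\eta$, where the weak limit $\zeta_f$ of $m_f(t_n)t_n^*$ is independent of $\eta$. Comparing with the case $\eta=z$, and using $z\in M_\phi$, we get $\phi(m_f)(\eta)=\phi(m_f)(1)\eta$. The operators $\lambda_gm_f$ span a dense subspace of $\D$, so $Bz\subseteq M_\phi$ by \eqref{test}. Therefore $(Qz\vee Bz)\oplus B(1-z)$ is amenable. It contains $u$, and so lies in the type I algebra $N_u$. This forces $z=0$.
\end{proof}

For a masa $B$ in a separable II$_1$ factor, $\N_M(B)''=W^*(q\N_M^{(1)}(B))$, and the weak asymptotic homomorphism property holds precisely when this algebra is $B$ \cite[Corollaries 4.2 and 4.5]{FGS}. Theorem \ref{absorb} therefore has the following consequence.

\begin{Corollary}
Let $\G$ be an I.C.C. hyperbolic group, and let $B\subseteq L(\G)$ be a masa containing a ballistic unitary. Then $W^*(q\N_M^{(1)}(B))$ is the unique maximal amenable extension of every diffuse subalgebra of $B$. Moreover, the following are equivalent:
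\begin{itemize}
\item[\rm(i)] $B$ has the weak asymptotic homomorphism property;
\item[\rm(ii)] $B$ is singular;
\item[\rm(iii)] $B$ is maximal amenable;
\item[\rm(iv)] $B$ has the amenable absorption property.
\end{itemize}
\end{Corollary}

\section{Examples}

Every nonelementary hyperbolic group has a nonzero homogeneous quasimorphism $\chi:\G\to\mathbb R$ \cite{EF}. Such a function is unbounded above, and there are constants $\kappa\ge0$ and $L>0$ with
\[
|\chi(gh)-\chi(g)-\chi(h)|\le\kappa,\qquad|\chi(h)|\le L|h|,\qquad g,h\in\G.
\]
Fix $\ve>0$, and let $\mathcal E\subseteq M$ be the Banach $*$-algebra of elements with finite norm $\sum_he^{\ve|h|}|x(h)|$. For $x\in\mathcal E$, put $\sigma(x)=\sum_{h\ne e}(L|h|+\kappa)|x(h)|$. The next proof uses the familiar Combes--Thomas device of conjugating by an exponential weight.

\begin{Proposition}\label{open}
If $v\in\mathcal E$ is unitary and $g\in\G$ satisfies $\chi(g)>\kappa+\sigma(v)$, then $u=gv$ is ballistic. In particular, the ballistic unitaries contain a nonempty open subset of the unitary group of $\mathcal E$.
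\end{Proposition}
\begin{proof}
For $0<s<\ve/L$ and $x\in\mathcal E$, define a bounded operator $x_s$ on $\ell^2(\G)$ by
\[
x_s(t)=\sum_hx(h)e^{s(\chi(t)-\chi(ht))}\,ht,\qquad t\in\G.
\]
The map $x\mapsto x_s$ is continuous, and it is multiplicative on $\G$ and hence on $\mathcal E$. We have $\|g_s\|\le e^{-s(\chi(g)-\kappa)}$, and as $s\to0$,
\[
\|v_s\|\le1+\sum_{h\ne e}|v(h)|\big(e^{s(L|h|+\kappa)}-1\big)=1+s\sigma(v)+o(s).
\]
Thus $\rho=\|u_s\|<1$ for some small $s$. Applying $u_s^k$ to the vector $1$ gives
\[
\sum_he^{-2s\chi(h)}|(u^k)(h)|^2\le\rho^{2k},\qquad k\ge0.
\]
Hence $|\tau(u^k)|\le\rho^k$, so the spectral measure of $u$ is absolutely continuous. Also $\|P_{ck}(u^{\pm k})\|_2\le e^{sLck}\rho^k$, which tends to $0$ when $c$ is small. The last assertion follows from the continuity of $\sigma$.
\end{proof}

\begin{Example}
Let $\chi(g)>0$ and let $y\in\cc\G$ be self-adjoint. Then $\exp(iy)\in\mathcal E$, so $g^n\exp(iy)$ is ballistic for all sufficiently large $n$. There is no restriction on the support of $y$, which may generate $\G$.
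\end{Example}

\begin{Example}
An element $g\in\G$ of infinite order is ballistic, because cyclic subgroups are undistorted. If $H$ is the maximal amenable subgroup containing $g$, then $N_g=L(H)$ by \cite{BC}. Theorem \ref{absorb}(ii) is then the absorption theorem of \cite{ACFI} for $L(H)\subseteq L(\G)$.
\end{Example}

\begin{Example}
Let $\chi:\G\to\mathbb Z$ be a homomorphism. Every unitary $u$ supported in $\chi^{-1}(1)$ with $\sum_g|g||u(g)|<\infty$ is ballistic, since $u^k$ is supported in $\chi^{-1}(k)$.
\end{Example}

\begin{Example}
Let $y\in\cc\G$ be self-adjoint with absolutely continuous spectral measure. For small $t>0$, the unitary $\exp(ity)$ is tame and generates $W^*(y)$. Hence $W^*(y)$ has a unique maximal amenable extension. For the radial element of a free group, this recovers the uniqueness known from \cite{CFRW}.
\end{Example}

\section{Concluding remarks}

Sections 2 and 3 use neither rapid decay nor any form of matrix approximation of the group, and they do not require a cocompact action. Suppose that an infinite countable group $\G$ acts properly by isometries on a proper geodesic hyperbolic space, and amenably on its boundary. Put $|g|=d(o,go)$ for a base point $o$, and compactify $\G$ by its limit set. A ball of fixed radius contains a uniformly bounded number of orbit points, so the count in Lemma \ref{thin} remains valid. The other arguments are unchanged, and Theorem \ref{main} holds for $\G$. This covers discrete subgroups of rank one simple Lie groups, and also groups that are hyperbolic relative to amenable subgroups, whose boundary actions are amenable by \cite{Oz2}.

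Apart from the weak convergence $u^k\to0$, tameness enters the proof of Theorem \ref{main} only through Lemma \ref{count}. There it supplies a number of independent vectors proportional to $r$ in the ball of radius $r$, matching the bound of Lemma \ref{thin}. If the unitaries of a subalgebra are sparser than this, then the count gives no contradiction. By Theorem \ref{main}, a counterexample to \cite[Conjecture 5.7]{ACFI} would have to be a pair of amenable algebras whose diffuse intersection contains no tame unitary. We do not know whether such a counterexample exists.

\end{document}
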